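# Floating Bodies, Illumination Bodies, and Homothetic Copies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a convex body in $\mathbb R^d$ with floating bodies $K_t$ and illumination bodies $K^t$. We give a short proof that some polytope $P_n$ with $n$ vertices satisfies
$$K_t\subset P_n\subset K,\qquad n\le 2^d\,\frac{\operatorname{vol}_d(K\setminus K_t)}{t}.$$
This contains Schütt's theorem, which has $e^{16d}/\operatorname{vol}_d(B_2^d)$ in place of $2^d$. A second short argument shows that, for $t\le(2d)^{-d-1}\operatorname{vol}_d(K)$, every polytope $Q_n\supset K$ with at most $n\le \operatorname{vol}_d(K^t\setminus K)/(4edt)$ facets satisfies
$$\operatorname{vol}_d(K^t\setminus K)\le 3(d+1)\operatorname{vol}_d(Q_n\setminus K).$$

## 1. Introduction

We consider two estimates of Schütt [S] on the volume approximation of a convex body $K$ by polytopes. Both hold for a finite number of vertices or facets and need no smoothness.

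The first one, [S, Theorem 2.1], states that for $0<t\le\frac14e^{-4}\operatorname{vol}_d(K)$ there is a polytope between $K_t$ and $K$ with at most
$$e^{16d}\,\frac{\operatorname{vol}_d(K\setminus K_t)}{t\,\operatorname{vol}_d(B_2^d)}\tag{1.1}$$
vertices. Schütt selects the vertices greedily and assigns disjoint subsets of $K\setminus K_t$ to them. Most of his proof goes into bounding the volume of these subsets from below, by means of sections through the centroid, isotropic position and inscribed ellipsoids. Estimates of this type can also be approached through the economic cap covering of Bárány and Larman [BL], which rests on Macbeath regions; see [P] for a recent account. The $\varepsilon$-net theorem gives another approach, at the price of a logarithmic factor; see [BFGHR].

We keep Schütt's selection, in the form given by Prochno, Schütt and Werner [PSW], and change the subsets. Each cap is shrunk by the factor $\frac12$ towards its top point. The volume of the resulting set is known at once, and disjointness takes one line. The model for this step is Danzer and Grünbaum's proof [DG] that an antipodal set has at most $2^d$ points. The better constant also answers a question in [PSW] about the dependence of the algorithm on the dimension.

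The second estimate, [S, Theorem 3.1], bounds the error of a circumscribed polytope from below in terms of $K^t$. Its proof analyzes the cone over each facet. We replace that analysis by one Minkowski inclusion and the Brunn–Minkowski inequality, and obtain an affine invariant estimate. One qualification is needed: the range of $t$ printed in that theorem is larger than the range used in its proof, and the printed version is false. We prove the theorem in a range containing the one used in the proof, and give a counterexample to the printed version.

We write $[A,B]$ for the convex hull of $A\cup B$, and $B_2^d$ for the Euclidean unit ball. For $0<t<\operatorname{vol}_d(K)$, the floating body $K_t$ is the intersection of the closed halfspaces whose complements contain volume exactly $t$ of $K$. It is a compact convex subset of $K$, possibly empty. The illumination body [W] is the convex body
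$$K^t=\{z\in\mathbb R^d:\ \operatorname{vol}_d([z,K]\setminus K)\le t\}.$$
The affine surface area is $\operatorname{as}(K)=\int_{\partial K}\kappa^{1/(d+1)}d\mu$, where $\kappa$ is the generalized Gauss curvature and $\mu$ the surface measure. In the asymptotic statements and in Section 3 we assume $d\ge2$.

## 2. The Floating Body

**Theorem 2.1.** *Let $K$ be a convex body in $\mathbb R^d$ and $0<t<\operatorname{vol}_d(K)$. There is a polytope $P_n$ with $n$ vertices such that*
$$K_t\subset P_n\subset K\qquad\text{and}\qquad n\le 2^d\,\frac{\operatorname{vol}_d(K\setminus K_t)}{t}.$$

Since $\operatorname{vol}_d(B_2^d)\le2^d$, we have $2^d\le e^{16d}/\operatorname{vol}_d(B_2^d)$. Hence Theorem 2.1 implies (1.1) in its whole range.

Before the proof we record the asymptotic consequence. By [SW], every convex body satisfies
$$\lim_{t\to0}\frac{\operatorname{vol}_d(K\setminus K_t)}{t^{2/(d+1)}}=\frac12\left(\frac{d+1}{\operatorname{vol}_{d-1}(B_2^{d-1})}\right)^{\frac2{d+1}}\operatorname{as}(K).$$
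Let $A$ be any number larger than this limit, and put $t=(2^dA/n)^{(d+1)/(d-1)}$. For large $n$ the theorem gives a polytope in $K$ with at most $n$ vertices that misses a volume of at most $A(2^dA/n)^{2/(d-1)}$. Letting $A$ decrease to the limit, we obtain polytopes $P_n\subset K$ with at most $n$ vertices and
$$\limsup_{n\to\infty}\,n^{\frac2{d-1}}\operatorname{vol}_d(K\setminus P_n)\le2\left(\frac{d+1}{\operatorname{vol}_{d-1}(B_2^{d-1})}\right)^{\frac2{d-1}}\operatorname{as}(K)^{\frac{d+1}{d-1}}.$$
The coefficient is of order $d$, which is also the order for best approximation of smooth bodies with positive curvature [PSW, Section 3]. The bound (1.1) gives only the order $d^2$. In the same section of [PSW] it is asked whether the analysis of the algorithm can be improved to give $d$. The proof below uses that algorithm, so the answer is yes.

*Proof of Theorem 2.1.* If $K_t$ is empty, a single point of $K$ will do. Otherwise, for a unit vector $\xi$ put
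$$a(\xi)=\max_{x\in K_t}\langle x,\xi\rangle,\qquad b(\xi)=\max_{x\in K}\langle x,\xi\rangle,\qquad C(\xi)=\{x\in K:\langle x,\xi\rangle>a(\xi)\}.$$
The cap $C(\xi)$ is a convex subset of $K\setminus K_t$. By the definition of $K_t$, its volume is at least $t$.

We choose unit vectors $\xi_1,\xi_2,\dots$ and points $x_1,x_2,\dots$ for as long as possible. At step $k$ we take $\xi_k$ such that $C(\xi_k)$ contains none of $x_1,\dots,x_{k-1}$, and then $x_k\in C(\xi_k)$ with $\langle x_k,\xi_k\rangle=b(\xi_k)$. Put
$$S_k=\tfrac12\bigl(x_k+C(\xi_k)\bigr).$$
Then $S_k\subset C(\xi_k)\subset K\setminus K_t$ and $\operatorname{vol}_d(S_k)\ge2^{-d}t$.

The sets $S_k$ are pairwise disjoint. Indeed, let $j<k$. Since $x_j\notin C(\xi_k)$ and $C(\xi_j)\subset K$, all $y\in S_j$ and $y'\in S_k$ satisfy
$$\langle y,\xi_k\rangle\le\frac{a(\xi_k)+b(\xi_k)}2<\langle y',\xi_k\rangle.$$
Hence the process stops after $m$ steps, where $m\,2^{-d}t\le\operatorname{vol}_d(K\setminus K_t)$.

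At that moment every cap $C(\xi)$ contains one of the points, so that $\max_j\langle x_j,\xi\rangle>a(\xi)$ for all $\xi$. By the separation theorem, $K_t\subset[x_1,\dots,x_m]\subset K$. This polytope has at most $m$ vertices. $\square$

## 3. The Illumination Body

**Theorem 3.1.** *Let $K$ be a convex body in $\mathbb R^d$, and let*
$$0<t\le(2d)^{-d-1}\operatorname{vol}_d(K),\qquad n\le\frac{\operatorname{vol}_d(K^t\setminus K)}{4edt}.$$
*Then every polytope $Q_n\supset K$ with at most $n$ facets satisfies*
$$\operatorname{vol}_d(K^t\setminus K)\le3(d+1)\operatorname{vol}_d(Q_n\setminus K).$$

For comparison, [S, Theorem 3.1] assumes $c_1^{-1}B_2^d\subset K\subset c_2B_2^d$ and
$$\left(\frac{128\pi}7\right)^{\frac{d-1}2}\le n\le\frac{\operatorname{vol}_d(K^t\setminus K)}{32edt},\tag{3.1}$$
and it has the factor $10^7d^2(c_1c_2)^{2+1/(d-1)}$ in place of $3(d+1)$. Its proof uses
$$t\le(5c_1c_2d)^{-d-1}\operatorname{vol}_d(K)$$
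in order to establish [S, (3.5)]. Since $c_1c_2\ge1$, Theorem 3.1 contains that result. The statement in [S] omits the factor $d$ from this condition on $t$. Example 3.4 shows that the omission makes it false.

We use two classical facts; see [Sch].

- *Helly's theorem.* A family of compact convex sets in $\mathbb R^d$ has a common point if any $d+1$ or fewer of them do.
- *The Brunn–Minkowski inequality.* For convex bodies $L,M$ and $0<\lambda<1$, we have $\operatorname{vol}_d(\lambda L+(1-\lambda)M)\ge\operatorname{vol}_d(L)^\lambda\operatorname{vol}_d(M)^{1-\lambda}$.

For $z\in K^t$ and $0<\lambda<1$ consider the compact convex set
$$K(z,\lambda)=\{x\in K:\ \lambda x+(1-\lambda)z\in K\}.$$
The homothety $x\mapsto\lambda x+(1-\lambda)z$ maps $K\setminus K(z,\lambda)$ into $[z,K]\setminus K$. Therefore
$$\operatorname{vol}_d(K\setminus K(z,\lambda))\le\lambda^{-d}t.\tag{3.2}$$
Copies shrunk towards an exterior point are used in a similar way for the cube in [GHK]. Both of the following lemmas come from (3.2). The first follows the pattern of Rado's proof of the centerpoint theorem [R].

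**Lemma 3.2.** *If $0<t\le(2d)^{-d-1}\operatorname{vol}_d(K)$, then $\operatorname{vol}_d(K^t)\le2\operatorname{vol}_d(K)$.*

*Proof.* Let $\lambda=\frac1{2d}$. Since $(d+1)\lambda^{-d}t<\operatorname{vol}_d(K)$, inequality (3.2) shows that any $d+1$ of the sets $K(z,\lambda)$, $z\in K^t$, intersect. By Helly's theorem all of them contain a point $x_0$. Thus $\lambda x_0+(1-\lambda)K^t\subset K$. It remains to note that $(1-\lambda)^d\ge\frac12$. $\square$

**Lemma 3.3.** *Let $Q_n\supset K$ be a polytope with at most $n$ facets. If $t>0$, $0<\lambda<1$ and $\lambda^{-d}nt<\operatorname{vol}_d(K)$, then*
$$\operatorname{vol}_d(Q_n)\ge\bigl(\operatorname{vol}_d(K)-\lambda^{-d}nt\bigr)^\lambda\operatorname{vol}_d(K^t)^{1-\lambda}.$$

*Proof.* Write $Q_n$ as an intersection of at most $n$ halfspaces $\{x:\langle x,\xi_i\rangle\le b_i\}$. Let $z_i$ maximize $\langle\cdot,\xi_i\rangle$ on $K^t$, and put $L=\bigcap_iK(z_i,\lambda)$. By (3.2), $\operatorname{vol}_d(L)\ge\operatorname{vol}_d(K)-\lambda^{-d}nt$. For $x\in L$, $z\in K^t$ and every $i$,
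$$\langle\lambda x+(1-\lambda)z,\xi_i\rangle\le\langle\lambda x+(1-\lambda)z_i,\xi_i\rangle\le b_i,$$
because $\lambda x+(1-\lambda)z_i\in K\subset Q_n$. Hence $\lambda L+(1-\lambda)K^t\subset Q_n$, and the Brunn–Minkowski inequality gives the claim. $\square$

*Proof of Theorem 3.1.* By scaling we may take $\operatorname{vol}_d(K)=1$. Put $w=\operatorname{vol}_d(K^t\setminus K)$ and $v=\operatorname{vol}_d(Q_n\setminus K)$. By Lemma 3.2, $w\le1$. For $\lambda=\frac d{d+1}$ we have $\lambda^{-d}nt\le ent\le\frac w{4d}$. Lemma 3.3 and Bernoulli's inequality give
$$(1+v)^{d+1}\ge\Bigl(1-\frac w{4d}\Bigr)^d(1+w)\ge\Bigl(1-\frac w4\Bigr)(1+w)\ge1+\frac w2.$$
Taking logarithms, $(d+1)v\ge\ln(1+\frac w2)\ge\frac w3$. $\square$

The following example is not needed for either theorem. It shows that [S, Theorem 3.1] fails under the printed condition $t\le(5c_1c_2)^{-d-1}\operatorname{vol}_d(K)$.

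**Example 3.4.** Let $K=B=B_2^d$, so that $c_1=c_2=1$, and let $t=10^{-d}\operatorname{vol}_d(B)$. The printed condition holds for $d\ge3$. Comparing $B$ with a double cone and with a cylinder gives
$$\tfrac2d\operatorname{vol}_{d-1}(B_2^{d-1})\le\operatorname{vol}_d(B)\le2\operatorname{vol}_{d-1}(B_2^{d-1}).\tag{3.3}$$

Define $R>1$ by $\sqrt{1-R^{-2}}=\frac1{10}$. If $\|z\|_2=R$, then $[z,B]\setminus B$ lies in a cone of height $R/100$ over a $(d-1)$-dimensional ball of radius $\frac1{10}$. By (3.3) this cone has volume at most $t$. Hence $RB\subset B^t$. Since $128\pi/7<100$, the integer
$$n=\left\lfloor\frac{10^d(R^d-1)}{32ed}\right\rfloor$$
satisfies (3.1) for large $d$.

Fix $r\in(1,R)$, independent of $d$, such that $\rho=\sqrt{1-r^{-2}}$ satisfies $10R\rho>1$. This is possible because $10R\sqrt{1-R^{-2}}=R>1$. Let $Q$ be the intersection of $[-1,1]^d$ with $n-2d$ halfspaces $\{x:\langle x,u_i\rangle\le1\}$, where the $u_i$ are independent and uniform on the unit sphere. Then $Q\supset B$, and $Q$ has at most $n$ facets.

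For $\|x\|_2>r$, the spherical cap $\{u:\langle x,u\rangle>1\}$ has an orthogonal projection onto $x^\perp$ that contains a ball of radius $\rho$. By (3.3), its probability is at least $p=\rho^{d-1}/(2d)$. Therefore
$$\mathbb E\operatorname{vol}_d(Q)\le r^d\operatorname{vol}_d(B)+2^de^{-(n-2d)p}.$$
As $d\to\infty$ we have $((n-2d)p)^{1/d}\to10R\rho>1$, while $\operatorname{vol}_d(B)\ge2^dd^{-d/2}$. So the last term is at most $\operatorname{vol}_d(B)$ for large $d$. Some realization of $Q$ then satisfies $\operatorname{vol}_d(Q\setminus B)\le r^d\operatorname{vol}_d(B)$, and
$$\frac{\operatorname{vol}_d(B^t\setminus B)}{\operatorname{vol}_d(Q\setminus B)}\ge\frac{R^d-1}{r^d}.$$
The right side grows exponentially, so it exceeds $10^7d^2$ for large $d$.

## References

[BFGHR] I. Bárány, M. Fradelizi, X. Goaoc, A. Hubard and G. Rote, *Random polytopes and the wet part for arbitrary probability distributions*, arXiv:1902.06519.

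[BL] I. Bárány and D. G. Larman, *Convex bodies, economic cap coverings, random polytopes*, Mathematika 35 (1988), 274–291.

[DG] L. Danzer and B. Grünbaum, *Über zwei Probleme bezüglich konvexer Körper von P. Erdős und von V. L. Klee*, Math. Z. 79 (1962), 95–99.

[GHK] Y. Gorodzha, S. Hoehner and G. Kur, *Approximating the Euclidean ball by polytopes: surprising rates in high dimensions*, arXiv:2610.34651.

[P] M. Pafis, *Economic cap coverings for log-concave measures*, arXiv:2611.29013.

[PSW] J. Prochno, C. Schütt and E. M. Werner, *Best and random approximation of a convex body by a polytope*, J. Complexity 71 (2022); arXiv:2111.07306.

[R] R. Rado, *A theorem on general measure*, J. London Math. Soc. 21 (1946), 291–300.

[Sch] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[S] C. Schütt, *Floating body, illumination body, and polytopal approximation*, in Convex Geometric Analysis, MSRI Publications 34; arXiv:math/9609206. Statements and numbering refer to the arXiv version.

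[SW] C. Schütt and E. Werner, *The convex floating body*, Math. Scand. 66 (1990), 275–290.

[W] E. Werner, *Illumination bodies and affine surface area*, Studia Math. 110 (1994), 257–269.
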